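\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tildeOh}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\epsilon}
\newcommand{\start}{\operatorname{start}}
\newcommand{\fin}{\operatorname{end}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Remove}{\mathsf{Remove}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Find}{\mathsf{Find}}
\newcommand{\Repair}{\mathsf{Repair}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Fully Dynamic Approximation of LIS by Splicing Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gawrychowski and Janczewski [STOC 2021] showed that a $(1+\eps)$-approximation of the
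longest increasing subsequence (LIS) of an array can be maintained under insertions and
deletions in $\Oh(\eps^{-5}\log^{11}n)$ worst-case time. We give a short, self-contained
proof of their theorem, with update time $\Oh(\eps^{-4}\log^{9}n)$. The algorithm is
deterministic and needs no tools beyond balanced search trees.

The main step is a sparsification procedure that splices two increasing subsequences by
binary search. It takes polylogarithmic time, however long and numerous the subsequences
are, so it can be run after every update. The two-dimensional recursion, the bounds on the
depth of covers and the delayed recomputation of covers in the original proof all become
unnecessary.
\end{abstract}

\section{Introduction}

An increasing subsequence of an array $(a_1,\ldots,a_n)$ is given by indices
$i_1<\dots<i_\ell$ with $a_{i_1}<\dots<a_{i_\ell}$. The length of a longest one (LIS) can be
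found with $\Oh(n\log n)$ comparisons, and this is optimal~\cite{Fre75}. In the dynamic
problem, elements are inserted and deleted at arbitrary positions. A
$(1+\eps)$-approximation algorithm has to report, after each update, a number between
$\ell/(1+\eps)$ and $\ell$, where $\ell$ is the current length of LIS.

\paragraph{Dynamic algorithms.}
Chen, Chu and Pinsker~\cite{CCP13} maintain $\ell$ exactly in $\tildeOh(\ell)$ time per
update, where $\tildeOh$ suppresses powers of $\log n$. Mitzenmacher and
Seddighin~\cite{MS20} obtained a constant approximation in $\tildeOh(n^{\kappa})$ time for
every fixed $\kappa>0$. Kociumaka and Seddighin~\cite{KS21} gave a $(1+o(1))$-approximation
in $n^{o(1)}$ time, as well as an exact randomised algorithm with update time
$\tildeOh(n^{2/3})$. Polylogarithmic time was reached by Gawrychowski and
Janczewski~\cite{GJ21}, whose $(1+\eps)$-approximation takes $\Oh(\eps^{-5}\log^{11}n)$ time
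per update in the worst case. We know of no other proof of a polylogarithmic bound.

\paragraph{Related work.}
Two crossing paths in an alignment graph can exchange their ends. This classical
observation yields the Monge property~\cite{Sch98}, which underlies the static structures
for LIS in subarrays~\cite{Tis07,GGK24}. Korogi~\cite{Kor26} recently combined it with
persistently stored subsequences to handle weights. Di~Gravina and
Di~Gregorio~\cite{DD26} answer static two-dimensional queries by dynamic programming over
blocks of values, as we do in Lemma~\ref{lem:merge}.

\paragraph{Our results.}
We reprove the main theorem of~\cite{GJ21} with a slightly better bound. As usual we take
$\eps\le 1$, since larger values are served by $\eps=1$.

\begin{theorem}\label{th:main}
For every $\eps\in(0,1]$, a $(1+\eps)$-approximation of LIS can be maintained
deterministically under insertions and deletions in $\Oh(\eps^{-4}\log^{9}n)$ worst-case
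time per update, where $n$ is the current length of the array.
\end{theorem}

The values are accessed only through comparisons. The structure of~\cite{GJ21} also answers
subarray queries, reports the subsequences, and can be initialised quickly. At the end of
Section~\ref{sec:dynamic} we recover these features with the same bounds.

\paragraph{Overview of our approach.}
We keep the framework of~\cite{GJ21}. The elements are divided recursively by value, and
each part stores a \emph{cover} for each of a geometric sequence of thresholds $t$. A cover
is a list of increasing subsequences, or \emph{chains}, of length nearly $t$, such that every
subarray with LIS at least $t$ contains one of them. Chains of a part are obtained by
concatenating chains of its subparts and then discarding most of the results, a step called
\emph{sparsification}.

In~\cite{GJ21}, sparsification runs an LIS algorithm on all points of all candidate chains,
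and much of the proof deals with its cost. To have few candidates, the covers must have small
depth, meaning that few chains span any one position. This calls for an analysis of two
greedy algorithms and a second recursion, on positions. As the chains are long,
sparsification must also be postponed, so the covers go stale and have to be recomputed in
the background.

Our sparsification reads only polylogarithmically many points. An update at position $z$
affects just the subarrays containing $z$. To cover them again, we keep one reference chain
$D$ that starts no earlier than $z$. For a small parameter $\delta$, splicing a candidate
with $D$ has one of two outcomes. Either the candidate loses at most $\delta t$ points and
now ends as early as $D$, or $D$ gains more than $\delta t$ points. The second outcome can
be used only $1/\delta$ times, and binary search takes us from one occurrence to the next.
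Hence we never enumerate the candidates and need no bound on the depth.

The splicing lemma is a constructive form of the classical exchange argument. What we
contribute is the sparsification built on it, and the resulting local repair of a cover. The
rest is standard: a weight-balanced B-tree~\cite{AV03} whose new nodes are prepared
gradually, as in~\cite{WL85,AV03}, and global rebuilding~\cite{Ove83}. We include the proofs
of these steps too.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:cover} presents the
sparsification. Section~\ref{sec:family} shows how a single node repairs its covers.
Section~\ref{sec:dynamic} arranges the nodes in a tree and proves Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prel}

We view the elements as \emph{points}. A deleted element is kept as a \emph{ghost}, and the
other points are \emph{live}. For now we assume that we know a number $N=4^H$, $H\ge1$, such
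that fewer than $N$ points are ever created. This assumption is removed in
Section~\ref{sec:dynamic}. Set
\[
K=\lceil (22H+1)(1+1/\eps)\rceil=\Oh(\eps^{-1}\log N),\qquad \delta=1/K .
\]

Let $m$ be the current number of points, including ghosts. The coordinates
$x(p),y(p)\in\{1,\ldots,m\}$ of a point $p$ are its ranks by position and by value. Of two
equal values, the later one is ranked lower. A \emph{chain} is a sequence of live points
that increases in both coordinates, so chains are exactly the increasing subsequences. We
write $|C|$ for the length of a chain and $\circ$ for concatenation.

The \emph{span} of a nonempty chain $C$ is the interval $[\start(C),\fin(C)]$ between the
$x$-coordinates of its first and last point. We say that $C$ \emph{lies in} an interval $I$
if its span is contained in $I$. The empty chain lies in every interval. An interval is
\emph{$t$-heavy} for a set $S$ of points if a chain of $S$ of length at least $t$ lies in it.

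We use binary search in the following form. If integers are classified as good or bad, and
we know a good one and a larger bad one, then bisection finds a good integer directly
followed by a bad one. This does not require the classification to be monotone.

\paragraph{BST.}
Coordinates are not stored. Two balanced search trees with subtree sizes convert between a
point and its coordinates in $\Oh(\log N)$ time. The tree ordered by position also counts
live points, so that it can translate array indices. Creating a point takes
$\Oh(\log^2N)$ time and does not change the relative order of the old points.

Every chain is a persistent AVL tree of pointers to its points~\cite{Mye84}. Accessing the
$i$-th point, taking a prefix or a suffix, and concatenating two chains take $\Oh(\log N)$
worst-case time and leave the arguments intact.

\section{Covers and Sparsification}\label{sec:cover}

A \emph{list} is a set of nonempty chains in which no span contains another. It
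\emph{serves} an interval if one of its chains lies in that interval. Sorting a list by
starts also sorts it by ends, and we store it in a BST in this order. We need three
operations.
\begin{itemize}
\item $\Last(b)$ returns the last chain $C$ with $\fin(C)\le b$, and fails if there is none.
If the list serves $[a,b]$, then this chain lies in $[a,b]$.
\item $\Remove(J)$ deletes all chains whose spans contain the interval $J$. They are
consecutive, so two splits and a join suffice.
\item $\Add(C)$ does nothing if the span $J$ of $C$ is already served. Otherwise it calls
$\Remove(J)$ and inserts $C$. Afterwards the list serves every interval that it served
before, and every interval in which $C$ lies.
\end{itemize}
Each operation looks up $\Oh(\log N)$ coordinates and takes $\Oh(\log^2N)$ time.

\begin{definition}
A \emph{$(k,t)$-cover} of $S$ is a list of chains of $S$, each of length at least $k$, that
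serves every $t$-heavy interval.

A \emph{$(k,t)$-finder} for $S$ is a procedure that, given $b$, either fails or returns a
chain of $S$ of length at least $k$ lying in $[1,b]$. Whenever $[a,b]$ is $t$-heavy, it must
return a chain lying in $[a,b]$.
\end{definition}

Thus $\Last$ turns a cover into a finder. The goal of this section is a local converse.

\begin{theorem}\label{th:sparse}
Let $\delta t<k\le t$. Given a position $z$ and a $(k,t)$-finder $\Phi$ for $S$ with running
time $\tau$, we can compute at most $K+1$ chains of $S$, each of length at least
$k-\delta t$, such that one of them lies in each $t$-heavy interval containing $z$. This
takes $\Oh(K\log N\cdot(\tau+\log^2N))$ time.
\end{theorem}

\subsection{Splicing two chains}

If a point is horizontally between two consecutive points of a chain, then it can follow the
first of them or precede the second. The next lemma finds such a point at the right offset.

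\begin{lemma}\label{lem:splice}
Let $z\le e$, let $C$ and $D$ be chains with $D$ lying in $[z,e]$, and let $\Delta\ge0$ be an
integer with $|D|<|C|-\Delta$. In $\Oh(\log^2N)$ time we can form, from the points of $C$ and
$D$, one of the following:
\begin{enumerate}
\item[(i)] a chain of length $|C|-\Delta$ lying in $[\start(C),e]$, or
\item[(ii)] a chain of length $|D|+\Delta+1$ lying in $[z,\fin(C)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=(c_1,\ldots,c_r)$ and $D=(d_1,\ldots,d_q)$, and let $s=r-\Delta-q\ge1$. The
required lengths are $s+q$ in~(i) and $r-s+1$ in~(ii). Put $\xi_j=x(d_j)$ for $1\le j\le q$
and $\xi_{q+1}=e+1$. Call $j\in\{0,\ldots,q\}$ good if $x(c_{s+j})<\xi_{j+1}$, and bad
otherwise.

If $q$ is good, then $(c_1,\ldots,c_{s+q})$ satisfies~(i). If $0$ is bad, then
$x(c_s)\ge\xi_1\ge z$, so $(c_s,\ldots,c_r)$ satisfies~(ii). In the remaining case, binary
search finds $j\in\{1,\ldots,q\}$ such that $j-1$ is good and $j$ is bad. Then
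\[
x(c_{s+j-1})<x(d_j)<\xi_{j+1}\le x(c_{s+j}).
\]
If $y(d_j)>y(c_{s+j-1})$, then $(c_1,\ldots,c_{s+j-1},d_j,\ldots,d_q)$ is a chain and
satisfies~(i). Otherwise $y(d_j)<y(c_{s+j})$, so $(d_1,\ldots,d_j,c_{s+j},\ldots,c_r)$ is a
chain and satisfies~(ii). In total we perform $\Oh(\log N)$ operations on BSTs.
\end{proof}

\subsection{Sparsification}

Let $\Delta=\lfloor\delta t\rfloor$. Algorithm~\ref{alg:sparse} maintains a position
$e\ge z$ and a chain $D$ lying in $[z,e]$. To \emph{probe} a position $b\in\{e,\ldots,m\}$,
it calls $\Phi(b)$ and, if a chain $C$ is returned, applies Lemma~\ref{lem:splice} to $C$ and
$D$. The position is bad if the outcome is~(ii). It is good if the outcome is~(i) or $\Phi$
fails. We declare $e-1$ good and $m+1$ bad.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State $D\gets$ the empty chain, $e\gets z$
\While{$|D|<k-\Delta$}
  \State binary search for a good $b\in\{e-1,\ldots,m\}$ such that $b+1$ is bad
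  \If{$b\ge e$ and $\Phi(b)$ does not fail}
    \State output the chain of type (i) obtained by probing $b$ \label{line:out}
  \EndIf
  \If{$b=m$} \Return \EndIf
  \State $D\gets$ the chain of type (ii) obtained by probing $b+1$
  \State $e\gets b+1$
\EndWhile
\State output $D$
\end{algorithmic}
\caption{Covering the heavy intervals that contain $z$.}
\label{alg:sparse}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
In each probe $|D|<k-\Delta\le|C|-\Delta$, so Lemma~\ref{lem:splice} applies. The new $D$
lies in $[z,b+1]$, which is the new $[z,e]$. Every output chain has length at least
$k-\Delta$. Each completed iteration lengthens $D$ by $\Delta+1>t/K$, so there are at most
$K$ iterations, each with $\Oh(\log N)$ probes. This gives the bounds on the running time
and on the number of chains.

Consider a $t$-heavy interval $[a,b']$ containing $z$. Initially $e\le b'$. If this still
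holds when the loop condition fails, then the final chain $D$ lies in
$[z,e]\subseteq[a,b']$. Otherwise some iteration has $e\le b'\le b$. The interval $[a,b]$
contains $[a,b']$, so it is $t$-heavy too, and $\Phi(b)$ returns a chain $C$ with
$\start(C)\ge a$. The chain output in line~\ref{line:out} then lies in
$[\start(C),e]\subseteq[a,b']$.
\end{proof}

\section{Maintaining a Covering Family}\label{sec:family}

\paragraph{Covering family.}
Consider the sequence that starts with $1$ and in which $t$ is followed by the least integer
greater than $t/(1-\delta)$. Its terms not exceeding $N$ are called \emph{levels}. There are
$\Oh(K\log N)$ of them.

\begin{definition}
A \emph{covering family} of $S$ with \emph{loss} $\alpha$ consists of a
$((1-\alpha)t,t)$-cover of $S$ for every level $t$.
\end{definition}

For such a family $F$ and a real $r\in(0,N]$, let $\Find(F,r,b)$ call $\Last(b)$ on the
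largest level $t\le\lceil r\rceil$. Every $r$-heavy interval is $t$-heavy, and
$t\ge(1-\delta)\lceil r\rceil$ by the choice of levels. Hence
\begin{equation}\label{eq:find}
\Find(F,r,\cdot)\ \text{ is a }\ ((1-\alpha-\delta)r,\,r)\text{-finder for } S,
\end{equation}
and it takes $\Oh(\log^2N)$ time. We let $\Find(F,0,b)$ return the empty chain.

\paragraph{Merging.}
Families of sets separated by value give a finder for their union.

\begin{lemma}\label{lem:merge}
Let $S_1,\ldots,S_f$ be sets of points, each entirely below the next in the $y$-order, with
covering families $F_1,\ldots,F_f$ of loss $\alpha$. Suppose that
$\beta=\alpha+(f+1)\delta<1$. For every level $t$ there is a $((1-\beta)t,t)$-finder for
$S_1\cup\dots\cup S_f$ with running time $\Oh(fK^2\log^2N)$, or $\Oh(K\log^2N)$ if $f=2$.
\end{lemma}

\begin{proof}
Given $b$, we build chains from right to left and measure their lengths in units of
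$\delta t$. In this proof the empty chain starts at $b+1$. Let $X_{f+1}(0)$ be the empty
chain, and leave $X_{f+1}(j)$ undefined for $j>0$. For $i=f,\ldots,1$ and $0\le j\le K-f$,
let $X_i(j)$ be a chain with the largest start among
\[
\Find\bigl(F_i,\ (j-j')\delta t,\ \start(Y)-1\bigr)\circ Y,
\qquad\text{where } Y=X_{i+1}(j'),\quad 0\le j'\le j .
\]
We skip every $j'$ for which $Y$ is undefined or $\Find$ fails. If none remains, $X_i(j)$ is
undefined. The finder returns $X_1(K-f)$ if it is defined, and fails otherwise. It makes
$\Oh(fK^2)$ calls to $\Find$. For $f=2$ only $\Oh(K)$ calls are needed, since each $X_2(j)$
has one candidate and we need just one entry of $X_1$.

By~\eqref{eq:find} and induction, $X_i(j)$ is a chain of $S_i\cup\dots\cup S_f$ that lies in
$[1,b]$ and has length at least $(1-\alpha-\delta)j\delta t$. The returned chain therefore
has length at least $(1-\alpha-\delta)(1-f\delta)t\ge(1-\beta)t$.

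Now suppose that a chain $Z=Z_1\circ\dots\circ Z_f$ of length at least $t$ lies in $[a,b]$,
where $Z_i$ is its part in $S_i$. Since $\sum_i\lfloor|Z_i|/(\delta t)\rfloor\ge K-f$, there
are integers $j_i\ge0$ with sum $K-f$ such that $j_i\delta t\le|Z_i|$. We show by downward
induction on $i$ that $X_i(j_i+\dots+j_f)$ is defined and starts no earlier than
$Z_i\circ\dots\circ Z_f$. This is clear for $i=f+1$. For the step, let
$Y=X_{i+1}(j_{i+1}+\dots+j_f)$. If $j_i=0$, then $Y$ itself is a suitable candidate.
Otherwise $Z_i$ lies in $[\start(Z_i),\start(Y)-1]$ by the induction hypothesis. This
interval is thus $(j_i\delta t)$-heavy for $S_i$, so $\Find$ returns a chain lying in it,
and we again have a suitable candidate. Taking $i=1$ shows that the returned chain lies in
$[a,b]$.
\end{proof}

\paragraph{$\Repair$ procedure.}
The points will be the leaves of a tree of height $H$, sorted by $y$, with all leaves at the
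same depth and at most $20$ children per node. Let $S_v$ be the set of points below a node
$v$. The node stores one list per level. If its height is $h$, we call it \emph{correct}
when these lists form a covering family of $S_v$ with loss $22h\delta$. A leaf is kept
correct directly: its list on level $1$ holds the one-point chain if the point is live, and
it stores no other chains.

Let $v$ have height $h\ge1$ and correct children, and let $p\in S_v$. The procedure
$\Repair(v,p)$ does the following with the list on each level $t$, where $z=x(p)$.
\begin{enumerate}
\item Call $\Remove([z,z])$.
\item Apply Theorem~\ref{th:sparse} to $z$ and the finder that Lemma~\ref{lem:merge}
provides for the children of $v$, and $\Add$ the resulting chains.
\end{enumerate}
Here $\alpha=22(h-1)\delta$ and $f\le20$, so we can take $k=(1-(22h-1)\delta)t$. This
exceeds $\delta t$ because $K>22H$. The added chains have length at least
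$(1-22h\delta)t$.

The same procedure serves both to update a node and to construct a new one.

\begin{lemma}\label{lem:repair}
Suppose that $v$ is created with empty lists, that $\Repair(v,p)$ is called whenever a point
$p\in S_v$ is inserted or deleted and possibly at other times, and that the children of $v$
are correct at each call. Once there has been a call for every live point of $S_v$, the node
$v$ is correct and stays so. A call takes $\Oh(K^4\log^4N)$ time.
\end{lemma}

\begin{proof}
Say that $p$ is \emph{treated} once $\Repair(v,p)$ has been called. We claim that the list on
level $t$ consists of chains of $S_v$ of length at least $(1-22h\delta)t$, and serves every
$t$-heavy interval that contains a treated point. This suffices, because every heavy
interval contains a live point of $S_v$.

The claim holds initially. View an insertion as creating a ghost and then making it live.
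Ghosts and points outside $S_v$ have no bearing on whether an interval is heavy or served,
so creating or changing them preserves the claim. It remains to consider a call
$\Repair(v,p)$, possibly just after $p$ has become live or has been deleted.

Step~1 removes all chains that use $p$, and step~2 adds only chains of the required length.
Every heavy interval containing $p$ is served after step~2, by Theorem~\ref{th:sparse}. An
interval that avoids $p$ is heavy exactly if it was heavy before. If it was served, it still
is, since step~1 removes no chain lying in it and $\Add$ keeps it served. This proves the
claim.

The finder takes $\tau=\Oh(K^2\log^2N)$ time, so each of the $\Oh(K\log N)$ levels takes
$\Oh(K^3\log^3N)$ time.
\end{proof}

\section{Fully Dynamic Worst-Case Structure}\label{sec:dynamic}

The tree starts as a path of $H$ internal nodes above one dummy ghost, which is lower than
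all future points. A new point is attached as the next sibling of its predecessor in the
$y$-order. Leaves are never removed. The \emph{weight} of a node $v$ is $|S_v|$, counting
ghosts.

\paragraph{Splitting nodes.}
When the weight of a node $v$ of height $h\ge1$ reaches $4^h$, we begin to split it. We cut
its sequence of children at the boundary that divides the weight most evenly. For the two
parts we create two nodes with empty lists, the \emph{halves} of $v$. For the time being $v$
stays in the tree and shares its children with the halves. A new leaf joins the half
containing its predecessor, and nodes that replace a child stay in that child's half.

A cursor then sweeps $S_v$ in the $y$-order. With each later insertion into $S_v$ it visits
five more points, and at each of them we call $\Repair$ for the half containing that point.
When no points remain ahead of the cursor, the halves replace $v$. The root has weight less
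than $4^H$, so it is never split.

\begin{lemma}\label{lem:balance}
Every node has at most $20$ children.
\end{lemma}

\begin{proof}
We show by induction on $h$ that a node of height $h$ in the tree has weight at most $5w/4$,
where $w=4^h$, and at least $w/4$ unless it is the only node of its height. This holds for
leaves, so let $h\ge1$.

A split starts with $w$ points ahead of the cursor. Each insertion adds at most one and
removes five, so the split ends within $w/4$ insertions, at weight at most $5w/4$. The
children weigh at most $5w/16$ each, so the cut misses the middle by at most $5w/32<w/4$.
Each half therefore starts with weight strictly between $w/4$ and $3w/4$, and enters the
tree with weight less than $w$. Weights never decrease, which completes the induction.

If a node has several children, then each weighs at least $w/16$, so there are at most $20$.
A half has only some of the children of its node.
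\end{proof}

\paragraph{Handling an update.}
To insert or delete a point $p$, we update its leaf and then visit its ancestors $v$ from the
bottom up. At each of them we call $\Repair(v,p)$. If $v$ is being split, we also call
$\Repair$ at $p$ for the half containing $p$ and, in the case of an insertion, advance the
cursor. If $v$ is not being split and its weight has reached $4^h$, we begin a split.

By induction, the children are correct at every call: those not containing $p$ are
unaffected, and the one containing $p$ has just been dealt with. When a half enters the
tree, each of its points has been treated, either by the cursor or on insertion. So by
Lemma~\ref{lem:repair}, all nodes in the tree are correct after the update.

\paragraph{Approximation factor.}
Let $F$ be the family at the root, and let $\ell$ be the length of a longest chain lying in a
given interval $[a,b]$. Call $r\in\{0,\ldots,N\}$ good if $\Find(F,r,b)$ returns a chain
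lying in $[a,b]$, and declare $N+1$ bad. As $0$ is good, binary search finds a good $r$ with
$r+1$ bad. By~\eqref{eq:find}, $[a,b]$ is not $(r+1)$-heavy, so $\ell\le r$. The chain
returned for $r$ has length at most $\ell$ and at least
\[
\bigl(1-(22H+1)\delta\bigr)\,r\ \ge\ \Bigl(1-\frac{\eps}{1+\eps}\Bigr)\ell\ =\ \frac{\ell}{1+\eps}.
\]
After every update we report this length for the interval $[1,m]$.

\paragraph{Time complexity.}
An update makes at most seven calls to $\Repair$ at each height, and these dominate all
other work. It therefore takes $\Oh(HK^4\log^4N)=\Oh(\eps^{-4}\log^9N)$ time in the worst
case. It only remains to keep $N$ proportional to $n$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Divide the updates into phases, where a phase that begins with $n_0$ elements lasts for
$\lfloor n_0/2\rfloor+1$ updates. During the phase we prepare a fresh copy of the structure,
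whose $N$ is the least power of four greater than $3n_0+4$. Creating an empty copy takes
$\Oh(K\log^2N)$ time.

The fresh copy holds a prefix of the array. Updates within this prefix are applied to it as
well, and after every update we extend the prefix by three elements, or to the end of the
array if fewer remain. Each update thus lowers the number of missing elements by at least
two until there are none. So the copy is complete when the phase ends, and it replaces the
old one for the next phase.

Over these two phases the copy receives fewer than $N$ points, and the array has length at
least $n_0/4-2$. Hence $\log N=\Oh(\log n)$ for both copies in use, and each update causes
only a constant number of updates in them.
\end{proof}

\paragraph{Queries and initialisation.}
The following additions are not needed for Theorem~\ref{th:main}. The binary search above
works for any subarray and takes $\Oh(\log^3n)$ time. It yields an actual chain, whose $k$
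points can be listed in $\Oh(k)$ time. As in~\cite{GJ21}, one may also use the structure of
Dietz and Sleator~\cite{DS87}, which supports insertions into a list and comparisons of
positions in $\Oh(1)$ worst-case time. Then $\Find$ takes $\Oh(\log n)$ time and a query
takes $\Oh(\log^2n)$ time.

To start from a given array of length $n$, choose $N=\Theta(n)$ with $N/2>n+1$ and pad the
array with ghosts, including the dummy, to $N/2$ points. Give two children to every node of
height $1$ and four to every higher node, so that a node of height $h\ge1$ has weight
$4^h/2$. We compute the families bottom-up, two sets at a time. On each level, we call the
finder of Lemma~\ref{lem:merge} at the position of every point of the union and $\Add$ the
results. Every heavy interval contains a heavy interval ending at such a point, so we obtain
a covering family whose loss is larger by $3\delta$. Two rounds per height cost
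$6\delta\le22\delta$, so all nodes are correct and we may regard all points as treated. The
total time is $\Oh(NH\cdot K\log N\cdot K\log^2N)=\Oh(n\eps^{-2}\log^6n)$.

\section{Conclusions and Open Problems}

The heavy intervals through one position can be covered with a few binary searches, and this
is enough to maintain an approximation of LIS in polylogarithmic time. We have chosen the
shortest argument over the smallest exponents. In particular, the finder recomputes its
whole table at every probe, and it would be interesting to share this work.

Our analysis never uses the fact that one update changes LIS by at most one. This suggests
trying the same approach for weighted elements, where exact dynamic algorithms are subject
to conditional polynomial lower bounds~\cite{GJ21b}.

\end{document}
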